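# Lipschitz Probabilistic Fréchet Means for Persistence Diagrams and Vineyards

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fréchet mean of persistence diagrams need not be unique, and it can jump when the data move. Munch, Turner, Bendich, Mukherjee, Mattingly and Harer introduced a probabilistic mean that is Hölder continuous on diagrams with boundedly many points in a bounded region. They asked whether the finiteness assumptions can be removed, and whether such a mean can support laws of large numbers, central limit theorems and the bootstrap.

We construct a new probabilistic mean with all of these properties. It is defined for every distribution with finite second moment on the full space $(\mathcal D_2,W_2)$. For each value of a random seed it returns a diagram that depends Lipschitz continuously on the distribution, so the mean of vineyards is a vineyard. Its expected Fréchet value exceeds the minimum by at most $\varepsilon$ times the second moment, and its Lipschitz constant depends on $\varepsilon$ alone. The sample mean converges at rate $n^{-1/2}$, is asymptotically Gaussian, and can be bootstrapped. We also show that neither the seed nor the additive form of the error can be avoided.

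## 1. Introduction

A persistence diagram [15] records the scales at which the topological features of a data set appear and disappear. When the data change with time, the diagrams trace a path called a vineyard [12]. Repeated experiments, or repeated subsampling of one large point cloud, produce many diagrams or many vineyards. One would like to report their average together with its sampling error.

The natural candidate is the Fréchet mean in the space $(\mathcal D_2,W_2)$, studied in [22, 25]. It is neither unique nor continuous. Munch et al. [23] responded by perturbing the input points at random and recording the probability that each grouping of the points is optimal. Their probabilistic Fréchet mean is Hölder continuous with exponent $1/2$ on $N$-tuples of diagrams with at most $K$ points in a bounded square. The constant depends on $N$, $K$, the square and the size of the perturbation. They left open the removal of these restrictions, the relation to the Fréchet mean as the perturbation vanishes, and, as their first priority, the limit theory.

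Later work has taken three routes.

- One can keep the exact mean. Existence and consistency then hold in great generality [13], while rates have been obtained under geometric hypotheses such as a flat grouping [7] or extendible geodesics [19].
- One can average a vectorization. This gives central limit theorems and confidence sets [3, 6, 10], but the average is not a diagram.
- One can work with measures. Wasserstein barycenters are Hölder stable under regularity assumptions [8], and entropic regularization gives limit theorems [9] and algorithms [18]. Again the output is not a diagram.

Lipschitz barycenter maps are known under upper curvature bounds [5, 24], but $\mathcal D_2$ has no such bound [25].

In this paper we give a diagram-valued mean that is accurate and Lipschitz with no hypothesis beyond a second moment. Write $F_P$ for the Fréchet function of a distribution $P$, $\operatorname{Var}_P$ for its minimum, and $\|P\|^2=F_P(\emptyset)$ for the second moment. Let $P_n$ be the empirical distribution of $n$ independent samples, and let $\mathcal W_1$ be the 1-Wasserstein distance between distributions of diagrams.

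**Theorem 5.1.** *For each $\varepsilon\in(0,1)$ there are maps $M_\omega$ from distributions to diagrams, indexed by a random seed $\omega$, such that*
$$\mathbb E_\omega F_P(M_\omega(P))\le \operatorname{Var}_P+\varepsilon\|P\|^2,$$
*and such that, for every seed,*
$$W_2(M_\omega(P),M_\omega(Q))\le L\,\mathcal W_1(P,Q),\qquad \mathbb E\,W_2(M_\omega(P_n),M_\omega(P))^2\le \frac{L^2\operatorname{Var}_P}{n}.$$
*Here $L=e^{C/\varepsilon}$ and $C$ is an absolute constant.*

The diagrams may have infinitely many points and unbounded support, and the Fréchet mean of $P$ need not be unique. Theorem 5.2 gives the central limit theorem and the bootstrap. For vineyards we obtain a random continuous path of diagrams, where [23] obtains a continuous path of distributions. Theorem 5.3 shows that this mean vineyard is estimated at rate $n^{-1/2}$ uniformly in time. Theorem 5.4 shows that randomness is necessary, that $\varepsilon\|P\|^2$ cannot be replaced by any multiple of the variance, and that $L$ must grow at least like $\varepsilon^{-2}$.

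Our mean is a different construction from that of [23], from which we take the idea of randomizing the choice between competing means. We also borrow randomly shifted partitions from geometric approximation algorithms [1], used for distances between diagrams in [11], and the exponential mechanism [21]. Lipschitz continuity under a shared seed was studied for graph algorithms by Kumabe and Yoshida [17], with the Lipschitz bound holding on average over the seed. Two features of diagrams drive our proof. The problem splits into pieces whose complexity does not grow with the number of points, and any piece can be switched off continuously by lowering it into the diagonal.

**Outline.** Section 2 fixes notation, and Section 3 collects what we need about Fréchet means. The new mean is defined in Section 4. The results are stated in Section 5 and proved in Section 6, except for the lower bounds, which come from the examples in Section 7. Section 8 lists open questions.

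## 2. Diagrams and Vineyards

### 2.1. The Space $(\mathcal D_2,W_2)$

We describe a point with birth $b$ and death $d>b$ by
$$x=(s_x,y_x)=\big((b+d)/\sqrt2,\ (d-b)/\sqrt2\big).$$
The diagonal becomes the horizontal axis, and the *height* $y_x$ is the distance to it. Points of height zero are discarded.

**Definition 2.1.** The space $\mathcal D_2$ consists of the countable multisets $X$ in the open upper half-plane with $\|X\|^2=\sum_{x\in X}y_x^2<\infty$. Its metric $W=W_2$ is given by
$$W(X,Y)^2=\inf\Big\{\sum_{(x,x')\text{ matched}}|x-x'|^2+\sum_{x\text{ unmatched}}y_x^2\Big\}.$$
The infimum is over partial matchings between $X$ and $Y$, and the second sum runs over the unmatched points of both.

This space is complete and separable [22, 25], and finite diagrams are dense in it. Unions are taken with multiplicity. For $t\in[0,1]$, let $tZ$ be the diagram obtained from $Z$ by multiplying all heights by $t$. Directly from the definition,
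$$W\Big(\bigcup X_i,\bigcup Y_i\Big)^2\le\sum W(X_i,Y_i)^2,\qquad W(tZ,t'Z)\le|t-t'|\,\|Z\|.\tag{1}$$

### 2.2. Distributions and Vineyards

Let $\mathcal P$ be the set of Borel probability measures $P$ on $\mathcal D_2$ with $\|P\|^2=\int\|X\|^2\,dP<\infty$. We write $Pf=\int f\,dP$ and $\rho(P)=\int\|X\|\,dP$. The Wasserstein distances between such measures are denoted $\mathcal W_1\le\mathcal W_2$. A *vineyard* is a continuous map $\gamma:[0,1]\to\mathcal D_2$. If $\gamma$ is absolutely continuous, $|\dot\gamma|$ denotes its metric speed. The letter $C$ always denotes an absolute constant.

## 3. Fréchet Means of Diagrams

### 3.1. Matchings and Gain

For $P\in\mathcal P$, put $F_P(Z)=\int W(Z,X)^2\,dP(X)$ and $\operatorname{Var}_P=\inf F_P$. The minimizers of $F_P$ are the *Fréchet means* of $P$, and we denote their set by $\mathfrak M(P)$.

Define
$$\beta(z,x)=y_zy_x-\tfrac12(s_z-s_x)^2,\qquad \langle Z,X\rangle=\sup\sum\beta(z,x),$$
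where the supremum is over finite partial matchings between $Z$ and $X$. Matching $z$ to $x$, instead of sending both to the diagonal, saves exactly $2\beta(z,x)$. Hence
$$W(Z,X)^2=\|Z\|^2+\|X\|^2-2\langle Z,X\rangle,\qquad 0\le\langle Z,X\rangle\le\|Z\|\|X\|.$$
Minimizing $F_P$ is therefore the same as maximizing the *gain*
$$G_P(Z)=\|P\|^2-F_P(Z)=2\int\langle Z,X\rangle\,dP(X)-\|Z\|^2.$$
With $\rho=\rho(P)$, the bound on $\langle Z,X\rangle$ and the triangle inequality give
$$-\|Z\|^2\le G_P(Z)\le2\rho\|Z\|-\|Z\|^2\le\rho^2,\tag{2}$$
$$|G_P(Z)-G_P(Z')|\le W(Z,Z')\big(\|Z\|+\|Z'\|+2\rho\big).\tag{3}$$
In particular, $G_P(Z)\ge0$ implies $\|Z\|\le2\rho$.

### 3.2. Fréchet Means

Existence of Fréchet means is treated in [13, 22]. We need the following form of it.

**Lemma 3.1.** *For $P\in\mathcal P$, every minimizing sequence of $F_P$ has a subsequence converging to a point of $\mathfrak M(P)$.*

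*Proof.* By (2), a minimizing sequence $Z_n$ has norms bounded by some $A$. For $t>A$, let $K_t=\{|s|\le t,\ 1/t\le y\le t\}$. Let $\sigma_t(X)$ be the supremum of $\langle Z,X\rangle$ over diagrams $Z$ of norm at most $A$ that avoid $K_t$.

Such a $Z$ has only points with $y<1/t$ or $|s|>t$, so $\sigma_t(X)\to0$ as $t\to\infty$ when $X$ is finite. The same follows for every $X$, since adding a diagram $X'$ increases $\sigma_t$ by at most $A\|X'\|$. As $\sigma_t\le A\|X\|$, dominated convergence gives $P\sigma_t\to0$.

Split $Z_n$ into the part $Z_n'$ inside $K_t$ and the rest $Z_n''$. Then
$$G_P(Z_n)\le G_P(Z_n')+2P\sigma_t-\|Z_n''\|^2,$$
so $\limsup_n\|Z_n''\|^2\le2P\sigma_t$. The $Z_n'$ have at most $A^2t^2$ points, all in $K_t$, so they lie in a compact set. Thus $(Z_n)$ is totally bounded. Completeness and (3) finish the proof. ∎

### 3.3. Issues with Continuity

Two points suffice to show the difficulty. Let $P^\tau$ give mass $1/2$ to each of the diagrams $\{(-\tau,1)\}$ and $\{(\tau,1)\}$, and put $\lambda=\frac12-\tau^2$. The merged diagram $\{(0,1)\}$ has gain $\frac12+\lambda$. The split diagram $\{(-\tau,\frac12),(\tau,\frac12)\}$ has gain $\frac12$.

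If one point of a diagram $Z$ is matched to both data points, the two pairings sum to at most $2\|Z\|-\tau^2$. Otherwise they sum to at most $\sqrt2\|Z\|$. So the maximal gain is $\frac12+\lambda_+$, and
$$F_{P^\tau}(Z)-\operatorname{Var}_{P^\tau}\ge\min\big\{\lambda_-+(\|Z\|-1)^2,\ \ \lambda_++(\|Z\|-1/\sqrt2)^2\big\}.\tag{4}$$
The Fréchet mean jumps at $\lambda=0$, and every path between the two competing diagrams passes through poor ones.

## 4. The Mean as a Random Diagram

### 4.1. Intuition

A continuous mean must cross the barrier in (4) somewhere. We let it cross quickly, at a random place. We list finitely many candidate diagrams, add noise to their gains, and return the winner. When the winner's lead is small, we lower its points toward the diagonal. At a tie they have reached it, and the next winner can rise out of it. For any fixed input, a small lead is unlikely.

This cannot be done with one list for the whole diagram, since no list of bounded length is accurate enough. We therefore cut the half-plane into random boxes whose size is proportional to their height, and choose separately in each box. Within a box, once the approximate size of the answer is known, a bounded list suffices however many points the data have.

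### 4.2. The Definition of $M_\omega$

Fix $\varepsilon\in(0,1)$ and set
$$k=\lceil1000/\varepsilon\rceil,\quad R=2^k,\quad m=k^3R^2,\quad H=m\log(1+k^2mR^2),\quad \kappa=k^2H.$$
Each of these is at most $e^{C/\varepsilon}$. The seed $\omega\in\Omega$ consists of independent uniform variables $u,v,w\in[0,1)$ and an independent family of Gumbel variables $\xi$, indexed below, with distribution function $\exp(-e^{-t})$.

**Boxes.** For $i,l\in\mathbb Z$, put $b=R^{i+u}$ and
$$B=\big[(l+w)kRb,\ (l+w+1)kRb\big)\times[b,Rb).$$
These boxes partition the upper half-plane. To restrict a diagram continuously to $B$, we lower the points near its boundary:
$$h_B(x)=\min\{y_x,\ 2\operatorname{dist}(x,\mathbb R^2\setminus B)\},\qquad X_B=\{(s_x,h_B(x)):x\in X\cap B\}.$$
Let $P_B$ be the law of $X_B$ when $X$ has law $P$, and put $\rho_B=\rho(P_B)$. Then $\sum_B\rho_B^2\le\|P\|^2$.

**Candidates.** Divide the standard box $[0,kR)\times[1,R)$ into squares of side $1/k$. There are at most $m$ of them, and we call their lower left corners *sites*. For $j\in\mathbb Z$, put $q_j=\lceil4^j/(k^2mR^2)\rceil$. Let $\mathcal N_j$ be the set of diagrams of norm at most $2^j$ that are supported on sites and have all multiplicities divisible by $q_j$. It contains $\emptyset$.

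Dilation by $b$ and a horizontal translation carry the standard box onto $B$, and $\mathcal N_j$ onto a set $\mathcal N_{B,j}$. Put
$$r=r_{B,j}=2^jb,\qquad p=p_{B,j}=2^{v-3}r.$$
As $j$ varies, the intervals $[p,2p)$ partition $(0,\infty)$. If $\rho_B>0$, we call the $j$ with $\rho_B\in[p,2p)$ the *active scale* of $B$. At that scale,
$$2\rho_B\le r\le8\rho_B.\tag{5}$$

**Scores and amplitudes.** Each triple $(B,j,Z)$ with $Z\in\mathcal N_{B,j}$ has its own Gumbel variable $\xi_Z$. Its *score* and *amplitude* are
$$S_Z=\frac{G_{P_B}(Z)}r+\frac{r\,\xi_Z}{kH},$$
$$a_{B,j,Z}(P)=\Big[\min\Big\{\|Z\|,\ \ 8k\min(\rho_B-p,\,2p-\rho_B),\ \ \kappa\big(S_Z-\max_{Z'\ne Z}S_{Z'}\big)\Big\}\Big]_+.\tag{6}$$
Here $Z'$ ranges over $\mathcal N_{B,j}$, and $\max\emptyset=-\infty$.

In each box at most one amplitude is positive, namely that of the highest-scoring candidate at the active scale. By (5) it is at most $8\rho_B$. The triples are indexed by $(i,l,j)$ and $\mathcal N_j$, which do not depend on the seed. So the amplitudes form a vector $a_\omega(P)$ in a fixed space $\ell_2$. We write $a_B(P)$ for the block belonging to $B$.

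**Definition 4.1.** The *mean of $P$ with seed $\omega$* is
$$M_\omega(P)=\bigcup_{a_{B,j,Z}(P)>0}\frac{a_{B,j,Z}(P)}{\|Z\|}\,Z.$$
Its law $\mu_P$ is the *probabilistic Fréchet mean of $P$ at accuracy $\varepsilon$*.

We have $\|M_\omega(P)\|=\|a_\omega(P)\|\le8\|P\|$, so $M_\omega(P)\in\mathcal D_2$. Each amplitude depends continuously on finitely many seed variables, so $M_\omega(P)$ is measurable in $\omega$.

## 5. Continuity and Limit Theorems

Throughout, $P_n$ is the empirical law of independent samples $X_1,\dots,X_n$ from $P$, taken independently of the seed. The expectation $\mathbb E_\omega$ is over the seed and $\mathbb E$ is over samples.

**Theorem 5.1.** *There is an absolute constant $C$ such that, with $L=e^{C/\varepsilon}$, the following hold for all $P,Q\in\mathcal P$.*

1. $\mathbb E_\omega F_P(M_\omega(P))\le\operatorname{Var}_P+\varepsilon\|P\|^2$.
2. *For every seed,* $W(M_\omega(P),M_\omega(Q))\le\|a_\omega(P)-a_\omega(Q)\|\le L\,\mathcal W_1(P,Q)$.
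3. *For every seed and every $n$,* $\mathbb E\|a_\omega(P_n)-a_\omega(P)\|^2\le L^2\operatorname{Var}_P/n$.

Let $P_n^*$ be the empirical law of $n$ independent draws from $P_n$.

**Theorem 5.2.** *Let $P\in\mathcal P$. For almost every seed there is a centered Gaussian vector $\Gamma_\omega$ in $\ell_2$ such that*
$$\sqrt n\,\big(a_\omega(P_n)-a_\omega(P)\big)\Rightarrow\Gamma_\omega,\qquad \sqrt n\,W\big(M_\omega(P_n),M_\omega(P)\big)\Rightarrow\|\Gamma_\omega\|.$$
*Given the sample, the law of $\sqrt n\,(a_\omega(P_n^*)-a_\omega(P_n))$ converges weakly, in probability, to that of $\Gamma_\omega$. Both statements about amplitudes also hold jointly over seeds, with a Gaussian limit $\Gamma$ in $L^2(\Omega;\ell_2)$.*

The limit may be zero, since the mean can be locally constant. When $\Gamma_\omega\ne0$, its norm has a continuous distribution, and bootstrap quantiles give asymptotically exact confidence balls for $M_\omega(P)$. When $\Gamma\neq0$, they give conservative confidence balls for $\mu_P$, because $\mathcal W_2(\mu_{P_n},\mu_P)\le\|a(P_n)-a(P)\|_{L^2(\Omega;\ell_2)}$.

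**Theorem 5.3.** *Let $\gamma$ be a random absolutely continuous vineyard with*
$$\mathcal E=\mathbb E\Big[\|\gamma(0)\|^2+\int_0^1|\dot\gamma|^2\,dt\Big]<\infty.$$
*Let $P_t$ be the law of $\gamma(t)$, and let $P_{n,t}$ be the empirical law at time $t$ of $n$ independent copies of $\gamma$. There is a constant $C_\varepsilon$, depending only on $\varepsilon$, such that for every seed*
$$\mathbb E\sup_t W\big(M_\omega(P_{n,t}),M_\omega(P_t)\big)^2\le C_\varepsilon\,\mathcal E/n.$$

The last theorem concerns any measurable family of maps $M_\omega:\mathcal P\to\mathcal D_2$. Call the family *$\varepsilon$-accurate* if it satisfies Theorem 5.1(1) for all $P$. Continuity here refers to $\mathcal W_2$, which is a weaker demand than continuity for $\mathcal W_1$.

**Theorem 5.4.** *Let $0<\varepsilon\le1/480$.*

1. *No single continuous map is $\varepsilon$-accurate.*
2. *If an $\varepsilon$-accurate family consists of $L$-Lipschitz maps, then $L\ge1/(19200\,\varepsilon^2)$.*
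3. *For no finite $A$ is there a family of uniformly continuous maps with $\mathbb E_\omega F_P(M_\omega(P))\le A\operatorname{Var}_P$ for all $P$.*

Before the proofs, we record three consequences of Theorem 5.1. For a tuple of diagrams, we use the uniform distribution on its entries.

**Corollary 5.5.** *The probabilistic mean satisfies $\mathcal W_2(\mu_P,\mu_Q)\le L\,\mathcal W_1(P,Q)$. In particular, for arbitrary diagrams,*
$$\mathcal W_2(\mu_{X_1,\dots,X_N},\mu_{Y_1,\dots,Y_N})\le\frac LN\sum_iW(X_i,Y_i).$$
*Almost surely, $M_\omega(P_n)\to M_\omega(P)$ uniformly in $\omega$, and $\mu_{P_n}\to\mu_P$.*

*Proof.* Couple the two means by using the same seed. For the last claim, $\mathcal W_1(P_n,P)\to0$ almost surely, by weak convergence and convergence of first moments [27, Theorem 6.9]. ∎

**Corollary 5.6.** *If $\gamma_1,\dots,\gamma_N$ are vineyards, then for every seed $t\mapsto M_\omega(\gamma_1(t),\dots,\gamma_N(t))$ is a vineyard. Its length is at most $L$ times the average length of the $\gamma_i$.*

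*Proof.* Apply Theorem 5.1(2) to pairs of times. ∎

**Corollary 5.7.** *For every $P\in\mathcal P$, $\mathbb E_\omega\operatorname{dist}(M_\omega(P),\mathfrak M(P))^2\to0$ as $\varepsilon\to0$.*

*Proof.* By Theorem 5.1(1), $F_P(M_\omega(P))\to\operatorname{Var}_P$ in probability. By Lemma 3.1 the distance tends to zero in probability. It is bounded by $10\|P\|$. ∎

## 6. Proofs of Theorems 5.1–5.3

We first show that cutting into boxes costs little, and then that the choice within a box costs little. Together these give accuracy. All the remaining claims follow from one deterministic estimate, Proposition 6.7.

### 6.1. Boxes

**Lemma 6.1.** *For every seed, $\sum_BW(X_B,Y_B)^2\le8W(X,Y)^2$.*

*Proof.* Take a partial matching between $X$ and $Y$. If a matched pair $x,x'$ lies in one box, match the lowered points. Since $h_B$ is 2-Lipschitz, this costs at most $5|x-x'|^2$. If the pair lies in different boxes, both lowered points have height at most $2|x-x'|$. Sending them to the diagonal costs at most $8|x-x'|^2$. Lowering an unmatched point does not increase its cost. ∎

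**Lemma 6.2.** *(a) If the diagrams $Y^B$ satisfy $\sum\|Y^B\|^2<\infty$, then $G_P(\bigcup Y^B)\ge\sum_BG_{P_B}(Y^B)$.*

*(b) For every finite diagram $Z$,*
$$\mathbb E_\omega\sum_BG_{P_B}(Z\cap B)\ge G_P(Z)-\frac8k\big(\|Z\|^2+\|P\|^2\big).$$

*Proof.* (a) Different boxes use different points of $X$, and raising a point back to its original height increases $\beta$. So $\langle\bigcup Y^B,X\rangle\ge\sum\langle Y^B,X_B\rangle$. Squared norms add.

(b) Fix $X$ and a finite matching between $Z$ and $X$ in which every pair has $\beta(z,x)>0$. Call a pair *kept* if $z$ and the disk of radius $y_x/2$ about $x$ lie in a single box $B$. In that case $h_B(x)=y_x$, so the pair is also available for $\langle Z\cap B,X_B\rangle$.

The base-2 logarithms of the heights of $z$ and of the disk lie in an interval of length $2+|\log_2(y_z/y_x)|$. The horizontal cuts occur at logarithmic heights $k(u+\mathbb Z)$. So one of them meets this interval with probability at most $(2+|\log_2(y_z/y_x)|)/k$.

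Suppose none does, and let $T$ be the top of the band containing $z$ and the disk. Since $\beta>0$, we have $|s_z-s_x|<\sqrt{2y_zy_x}$. The horizontal extent of $z$ and the disk is therefore at most $3T$. Boxes in this band have width $kT$, so a vertical cut interferes with conditional probability at most $3/k$.

The expected loss from the pair is thus at most
$$\frac{y_zy_x}k\big(5+|\log_2(y_z/y_x)|\big)\le\frac4k(y_z^2+y_x^2),$$
where we used $t\log_2(1/t)\le1$ on $(0,1]$. Summing over pairs and taking the supremum over matchings gives
$$\mathbb E_\omega\sum_B\langle Z\cap B,X_B\rangle\ge\langle Z,X\rangle-\frac4k\big(\|Z\|^2+\|X\|^2\big).$$
Integrate in $X$, double, and subtract $\|Z\|^2=\sum\|Z\cap B\|^2$. ∎

### 6.2. Choosing a candidate

**Lemma 6.3.** *For all $B$ and $j$, $\log|\mathcal N_{B,j}|\le H$. Every diagram in $B$ of norm at most $r=r_{B,j}$ is within $3r/k$ of a member of $\mathcal N_{B,j}$.*

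*Proof.* By scaling, assume that $B$ is the standard box and $r=2^j$. All heights are at least 1, so multiplicities are at most $r^2$. Each multiplicity thus takes at most $1+r^2/q_j\le1+k^2mR^2$ values, which proves the first claim.

Move each point $z$ to the site of its square. It moves by at most $\sqrt2/k\le\sqrt2\,y_z/k$, so the diagram moves by at most $\sqrt2\,r/k$. Then round each multiplicity down to a multiple of $q_j$. At each of at most $m$ sites, this deletes at most $q_j-1<r^2/(k^2mR^2)$ points of height less than $R$. So the diagram moves by at most a further $r/k$. Neither step increases the norm. ∎

The next lemma collects standard properties of Gumbel noise.

**Lemma 6.4.** *Let $(g_\alpha)_{\alpha\in A}$ be finitely many real numbers, and let $\alpha^*$ maximize $g_\alpha+\xi_\alpha$. Then $\mathbb E_\xi\,g_{\alpha^*}\ge\max g-\log|A|$. The winner leads by more than $\eta>0$ with probability at least $1-\eta$.*

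*Proof.* Integrating the Gumbel density shows that $\alpha$ wins with probability $\pi_\alpha=e^{g_\alpha}/\sum e^{g_{\alpha'}}$. Hence
$$\sum\pi_\alpha g_\alpha=\log\sum e^{g_\alpha}+\sum\pi_\alpha\log\pi_\alpha\ge\max g-\log|A|.$$
The index $\alpha$ wins by more than $\eta$ exactly when it still wins after $g_\alpha$ is lowered by $\eta$. This has probability at least $e^{-\eta}\pi_\alpha$. Sum over $\alpha$. ∎

Let $M^B$ be the part of $M_\omega(P)$ contributed by $B$.

**Proposition 6.5.** *For every finite diagram $Z$ in $B$,*
$$\mathbb E_\omega\big[G_{P_B}(M^B)\,\big|\,u,w\big]\ge G_{P_B}(Z)-900\rho_B^2/k.$$

*Proof.* Write $G=G_{P_B}$ and $\rho=\rho_B$. If $\rho=0$, then $M^B=\emptyset$ and $G(Z)\le0$, so assume $\rho>0$. Replacing $Z$ by $\emptyset$ if necessary, assume also $G(Z)\ge0$.

Condition on $v$ and work at the active scale. By (2) and (5), $\|Z\|\le r$. Lemma 6.3 and (3) give a candidate with gain at least $G(Z)-9r^2/k$. Apply Lemma 6.4 with $g=kHG/r^2$. The winner $Z^*$ has expected gain at least
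$$G(Z)-10r^2/k\ge G(Z)-640\rho^2/k.$$

We have $M^B=Z^*$ unless the second or third term of (6) is smaller than $r$. For the third term this has probability at most $1/k$, by Lemma 6.4 with $\eta=1/k$. For the second term, (5) shows that some $p_{B,j}$ must lie within $\rho/k$ of $\rho$. Over the choice of $v$, this has probability at most $\log_2\frac{k+1}{k-1}\le3/k$.

On either event $M^B=tZ^*$ for some $t\in[0,1]$, and (2) bounds the loss of gain by $\rho^2+r^2\le65\rho^2$. The total expected loss is at most $(640+4\cdot65)\rho^2/k$. ∎

*Proof of Theorem 5.1(1).* Let $Z$ be finite with $G_P(Z)\ge0$, so that $\|Z\|\le2\|P\|$. Apply Lemma 6.2(a), then Proposition 6.5 to each $Z\cap B$, and then Lemma 6.2(b). The sums converge absolutely because $|G_{P_B}(M^B)|\le64\rho_B^2$. We obtain
$$\mathbb E_\omega G_P(M_\omega(P))\ge G_P(Z)-\frac{940}k\|P\|^2.$$
The supremum of $G_P(Z)$ over such $Z$ is $\|P\|^2-\operatorname{Var}_P$, and $940/k\le\varepsilon$. ∎

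### 6.3. Proof of continuity

The amplitudes depend on $P$ only through the averages of the functions
$$f_B(X)=\|X_B\|,\qquad f_{B,j,Z}(X)=2\langle Z,X_B\rangle/r_{B,j}.$$

**Lemma 6.6.** *Each of these functions satisfies $|f(X)-f(Y)|\le4\sqrt R\,W(X_B,Y_B)$.*

*Proof.* For $f_B$ this is the triangle inequality. For the others, fix $z\in Z$ and consider $\beta(z,\cdot)_+$ on the strip $0\le y\le Rb$. It vanishes on the diagonal. Where it is positive, its gradient has squared length
$$(s_z-s_x)^2+y_z^2\le2y_zRb+y_z^2\le3Ry_z^2,$$
because $y_z\ge b$. So it is $\sqrt{3R}\,y_z$-Lipschitz on the strip.

Compose an optimal matching for $\langle Z,X_B\rangle$ with an optimal matching from $X_B$ to $Y_B$, sending unmatched points to their projections on the diagonal. By Cauchy–Schwarz,
$$\langle Z,Y_B\rangle\ge\langle Z,X_B\rangle-\sqrt{3R}\,\|Z\|\,W(X_B,Y_B).$$
Use symmetry and $\|Z\|\le r$. ∎

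Given $P$, let $\mathcal F_B$ consist of $f_B$ and the functions $f_{B,j,Z}$ at the active scale of $P$. If $\rho_B=0$, it consists of $f_B$ alone. Thus $|\mathcal F_B|\le1+e^H$.

**Proposition 6.7.** *For every seed and all $P,Q\in\mathcal P$,*
$$W(M_\omega(P),M_\omega(Q))\le\|a_\omega(P)-a_\omega(Q)\|,$$
$$\|a_B(P)-a_B(Q)\|\le12\kappa\max_{f\in\mathcal F_B}|Pf-Qf|.$$

*Proof.* Consider one box. If the same candidate is used for $P$ and $Q$, move its points vertically and use (1). Otherwise send both parts to the diagonal. In either case the cost is at most $\|a_B(P)-a_B(Q)\|^2$. Summing over boxes gives the first inequality.

Let $\delta$ be the maximum in the second inequality. At the active scale of $P$, the three terms in (6) change by at most $0$, $8k\delta$ and $2\kappa\delta$. At any other scale the second term is nonpositive for $P$, so it is at most $8k\delta$ for $Q$. Hence each amplitude changes by at most $8\kappa\delta$. At most two amplitudes in the box change, and $8\sqrt2\le12$. ∎

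*Proof of Theorem 5.1(2).* Let $\pi$ be a coupling of $P$ and $Q$. Proposition 6.7, Lemma 6.6, Minkowski's inequality and Lemma 6.1 give
$$\|a_\omega(P)-a_\omega(Q)\|\le48\kappa\sqrt R\Big(\sum_B\Big(\int W(X_B,Y_B)\,d\pi\Big)^2\Big)^{1/2}\le48\kappa\sqrt{8R}\int W(X,Y)\,d\pi.$$
Take the infimum over $\pi$. ∎

### 6.4. Proof of the sampling rates

*Proof of Theorem 5.1(3).* Fix $Y\in\mathfrak M(P)$ and put $e_B(X)=4\sqrt R\,W(X_B,Y_B)$. By Lemmas 6.6 and 6.1,
$$|f(X)-f(Y)|\le e_B(X)\quad(f\in\mathcal F_B),\qquad\sum_BPe_B^2\le128R\operatorname{Var}_P.\tag{7}$$
The family $\mathcal F_B$ depends on $P$ and the seed, but not on the sample.

Let $\zeta_i$ be independent random signs. By symmetrization [26, Lemma 2.3.1],
$$\mathbb E\max_{f\in\mathcal F_B}|P_nf-Pf|^2\le4\,\mathbb E\max_{f\in\mathcal F_B}\Big|\frac1n\sum_i\zeta_i\big(f(X_i)-f(Y)\big)\Big|^2.$$
Given the sample, each sum on the right is sub-Gaussian with variance parameter at most $n^{-2}\sum e_B(X_i)^2$. The expected maximum of $J$ squared sub-Gaussian variables is at most $C\log(2J)$ times this parameter. Therefore
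$$n\,\mathbb E\max_{f\in\mathcal F_B}|P_nf-Pf|^2\le CH\,Pe_B^2.\tag{8}$$
Proposition 6.7 and (7) bound $n\,\mathbb E\|a_\omega(P_n)-a_\omega(P)\|^2$ by $C\kappa^2HR\operatorname{Var}_P$. ∎

*Proof of Theorem 5.3.* Write $\gamma_B(t)=\gamma(t)_B$ and $\rho_B(t)=\mathbb E\|\gamma_B(t)\|$. Lemma 6.1 gives $\sum_B|\dot\gamma_B|^2\le8|\dot\gamma|^2$ almost everywhere, and $|\rho_B'|\le\mathbb E|\dot\gamma_B|$.

Choose a 2-Lipschitz function $\theta:[0,\infty)\to[0,1]$ that equals 1 on $[1,2]$ and vanishes outside $(1/2,4)$. Define
$$g_B(t)=f_B(\gamma(t)),\qquad g_{B,j,Z}(t)=\theta\big(\rho_B(t)/p_{B,j}\big)\,f_{B,j,Z}(\gamma(t)).$$
The cutoff is deterministic, and for each $B$ and $t$ it is nonzero for at most three values of $j$.

We have $\langle Z,X_B\rangle\le Rb\sum_z y_z\le R\|Z\|^2$, so $f_{B,j,Z}\le16Rp_{B,j}$. Hence
$$|g_{B,j,Z}(0)|\le2\|\gamma_B(0)\|,\qquad |g_{B,j,Z}'|\le4\sqrt R\,|\dot\gamma_B|+32R\,|\rho_B'|.$$
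Where the cutoff vanishes, so do $g_{B,j,Z}$ and, almost everywhere, its derivative.

The vector $g$ of all these functions is thus a random element of the Hilbert space of $\ell_2$-valued paths with squared norm $\|g(0)\|^2+\int\|g'\|^2$. Its mean squared norm is at most $CR^2e^H\mathcal E$. The centered average $\bar g$ of $n$ copies has mean squared norm at most $CR^2e^H\mathcal E/n$, and $\sup_t\|\bar g(t)\|^2$ is at most twice its squared norm.

At the active scale of $P_t$ the cutoff equals 1. So every difference $P_{n,t}f-P_tf$ occurring in Proposition 6.7 is a coordinate of $\bar g(t)$. The distance between the means at time $t$ is therefore at most $12\kappa\|\bar g(t)\|$. ∎

### 6.5. Proof of Theorem 5.2

**Local linearity.** Fix $u,w$ and a box with $\rho_B>0$. For almost every $v$, the number $\rho_B$ is neither an endpoint nor the midpoint of its interval $[p,2p)$, and the second term of (6) differs from every $\|Z\|$. These conditions exclude only countably many $v$. Given $v$, score differences have continuous distributions. So almost surely the scores are distinct, and the winner's minimum in (6) is attained by exactly one term.

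For almost every seed, then, each such box has an $\eta_B>0$ with the following property. If $\max_{f\in\mathcal F_B}|Qf-Pf|\le\eta_B$, then $Q$ has the same active scale, winner and minimizing term as $P$, and
$$a_B(Q)-a_B(P)=D_B\big((Qf-Pf)_{f\in\mathcal F_B}\big).$$
Here $D_B$ is linear, of norm at most $8\kappa$ from the maximum norm to $\ell_2$. If $\rho_B=0$, then $X_B=\emptyset$ almost surely. We then put $D_B=0$, and the identity holds for $Q=P_n$ and $Q=P_n^*$.

Define $\psi_B(X)=D_B((f(X)-Pf)_f)$ and $\psi=(\psi_B)_B$. Then $P\psi=0$. By (7), $P\|\psi\|^2\le C\kappa^2R\operatorname{Var}_P$, uniformly in the seed.

**The remainder.** Let $Q_n$ be $P_n$ or $P_n^*$, and put $U_{n,B}=\sqrt n\max_{f\in\mathcal F_B}|Q_nf-Pf|$. By Proposition 6.7,
$$\sqrt n\,\|a_B(Q_n)-a_B(P)-Q_n\psi_B\|\le20\kappa\,U_{n,B}\,\mathbf 1\{U_{n,B}>\eta_B\sqrt n\}.\tag{9}$$
We have $\mathbb EU_{n,B}^2\le CH\,Pe_B^2$. For $P_n$ this is (8). For $P_n^*$, repeat the proof of (8) conditionally on the sample and use the triangle inequality.

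The variables $U_{n,B}^2$ are also uniformly integrable in $n$. Indeed, for bounded $f$ the fourth moments of $\sqrt n(Q_nf-Pf)$ are bounded. For any $f\in L^2(P)$ the second moment is at most $2Pf^2$. So it suffices to split each of the finitely many $f$ into a bounded part and a part that is small in $L^2(P)$.

The expected square of (9) thus tends to zero for each box. It is bounded by $C\kappa^2H\,Pe_B^2$, whose sum over boxes is bounded uniformly in the seed by (7). Dominated convergence gives
$$n\,\mathbb E\|a_\omega(Q_n)-a_\omega(P)-Q_n\psi\|^2\to0,\tag{10}$$
both for almost every seed and after integration over seeds.

**Gaussian limits.** In a separable Hilbert space, normalized sums of i.i.d. centered square-integrable vectors converge to a Gaussian [20, Chapter 10]. Apply this to $\sqrt n\,P_n\psi$, in $\ell_2$ or in $L^2(\Omega;\ell_2)$, and use (10).

For the bootstrap, (10) reduces the claim to $\sqrt n(P_n^*-P_n)\psi$, and we follow Bickel and Freedman [4]. Couple the summands in independent pairs. This shows that the 2-Wasserstein distance between the conditional law of $\sqrt n(P_n^*-P_n)\psi$ and the law of $\sqrt n\,P_n\psi$ is at most that between the laws of $\psi$ under $P_n$ and under $P$. The latter tends to zero almost surely [27, Theorem 6.9].

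**The distance between the diagrams.** Assume that $w$ is irrational. A site in band $i$ has first coordinate $R^u(kR^{i+1}w+\text{a rational})$. So sites of different boxes never have the same first coordinate.

Fix a finite set $\mathcal S$ of boxes. Their parts of $M_\omega(P)$ occupy finitely many locations $z$. Choose $\eta>0$ so that each is at distance at least $4\eta$ from the diagonal and from all other locations of $M_\omega(P)$. With probability tending to one, $\|a_\omega(P_n)-a_\omega(P)\|<\eta$ and local linearity applies in every box of $\mathcal S$. In particular, boxes of $\mathcal S$ that contribute nothing for $P$ contribute nothing for $P_n$.

The matching in Proposition 6.7 then moves every point by less than $\eta$. Hence the only points of $M_\omega(P_n)$ within $3\eta$ of $z$ are the images of the copies of $z$, and these share one location $z'$. Any matching must move each copy of $z$ by at least $|z-z'|$. Therefore
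$$\sum_{B\in\mathcal S}\|a_B(P_n)-a_B(P)\|^2\le W(M_\omega(P_n),M_\omega(P))^2\le\|a_\omega(P_n)-a_\omega(P)\|^2.$$
By (8), the expected difference of the outer terms is at most $C\kappa^2Hn^{-1}\sum_{B\notin\mathcal S}Pe_B^2$. The last sum is arbitrarily small for large $\mathcal S$. So $\sqrt n\,W(M_\omega(P_n),M_\omega(P))$ has the same limit as $\sqrt n\,\|a_\omega(P_n)-a_\omega(P)\|$. ∎

## 7. Examples

Two examples prove Theorem 5.4.

### 7.1. Two points

We return to the distributions $P^\tau$ of Section 3.3. They satisfy $\|P^\tau\|=1$ and $\mathcal W_2(P^\tau,P^{\tau'})\le|\tau-\tau'|$. Let $I$ be the interval of positive $\tau$ with $|\lambda|\le4\varepsilon$. Its length is at most $8\varepsilon$.

By (4), and since $4\varepsilon\le1/120$, the excess $F_{P^\tau}(Z)-\operatorname{Var}_{P^\tau}$ is

- at least $4\varepsilon$ if $\lambda=4\varepsilon$ and $\|Z\|\le0.9$;
- at least $4\varepsilon$ if $\lambda=-4\varepsilon$ and $\|Z\|\ge0.8$;
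- at least $1/120$ for every $\lambda$ if $0.8\le\|Z\|\le0.9$.

*Proof of Theorem 5.4(1) and (2).* For a single $\varepsilon$-accurate map, the norm of the output exceeds $0.9$ at one end of $I$ and is below $0.8$ at the other. If the map is continuous, the norm lies in $[0.8,0.9]$ somewhere in between. There the excess is at least $1/120>\varepsilon$, a contradiction.

For an $\varepsilon$-accurate family, Markov's inequality shows that both endpoint conditions hold with probability at least $1/2$. On that event, an $L$-Lipschitz map has norm in $[0.8,0.9]$ on a set of $\tau$ of length at least $0.1/L$. Integrating the expected excess over $I$ gives
$$8\varepsilon^2\ge\frac12\cdot\frac{0.1}L\cdot\frac1{120},$$
which is the stated bound. ∎

### 7.2. A ring of points

This example transfers to diagrams the classical obstruction to a continuous symmetric mean on the circle [2, 14].

*Proof of Theorem 5.4(3).* Taking $P=\delta_X$ shows that $M_\omega(\delta_X)=X$ almost surely. By separability and continuity, some seed gives a uniformly continuous map $M$ with $M(\delta_X)=X$ for all $X$.

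Identify the plane with $\mathbb C$, let $c$ be the point $(0,3)$, and for $\theta\in\mathbb R/\mathbb Z$ put
$$X_\theta=\{c+e^{2\pi i(\theta+l)/n}:0\le l<n\}.$$
Any two of these diagrams are within $2\pi/\sqrt n$ of each other. Let $Z(\theta,\theta')=M(\frac12\delta_{X_\theta}+\frac12\delta_{X_{\theta'}})$. For large $n$, uniform continuity gives $W(Z(\theta,\theta'),X_\theta)<1/2$ for all $\theta,\theta'$.

So $Z(\theta,\theta')$ has exactly $n$ points of height above $3/2$, none equal to $c$, and all its other points have height below $1/2$. The product $\Pi(\theta,\theta')=\prod(z-c)$ over these $n$ points is a continuous, symmetric, nonvanishing function on the torus.

By symmetry its winding numbers along the two coordinate circles agree. Its winding number along the loop $\theta=\theta'$ is their sum, and so is even. But $\Pi(\theta,\theta)=(-1)^{n-1}e^{2\pi i\theta}$ has winding number one. ∎

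## 8. Conclusions and Future Work

The space of persistence diagrams carries a probabilistic mean that is nearly Fréchet-optimal, is Lipschitz on the whole space, and has the sampling behavior of an ordinary average. The limit theorems concern this mean at fixed accuracy. Its relation to the exact Fréchet mean is given by Theorem 5.1(1) and Corollary 5.7.

The main quantitative question is the true growth of $L$, which lies between orders $\varepsilon^{-2}$ and $e^{C/\varepsilon}$. The exponential comes from the ratio $R$ between the top and bottom of a box. We expect a polynomial bound, but have not proved one. Our constants are far too large for the construction to be used as it stands.

Theorem 5.4(3) uses continuity for each seed. It leaves open whether a relative error $(1+\varepsilon)\operatorname{Var}_P$ is possible when only the law $\mu_P$ is required to be Lipschitz. Medians and other Wasserstein exponents are also natural targets.

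## Appendix A. Algorithm

Suppose that $P$ is uniform on $N$ finite diagrams with $K$ points in total. Then $M_\omega(P)$ is computed as follows.

1. Draw $u,v,w$ and list the at most $K$ boxes that contain data.
2. In each such box, form the diagrams $X_B$ and compute $\rho_B$. If it is positive, find the active scale.
3. Compute the gain of each candidate at that scale by maximum-weight bipartite matching [16], and draw its Gumbel variable.
4. Lower the winner according to (6), and return the union over boxes.

Each box has at most $e^H$ candidates at its active scale. By (5), each candidate has at most $r^2/b^2\le64R^2K$ points. For fixed $\varepsilon$, the number of real arithmetic operations and elementary function evaluations is therefore polynomial in $N+K$. For a vineyard, the same seed variables are reused at every time.
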